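\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\GE}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ol}{\overline}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\e}{\mathsf e}
\newcommand{\eb}{\overline{\mathsf e}}

\begin{document}
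\title{Real analytic cusp forms of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown attached real analytic cusp forms to the cusp forms of level one, and described the length one part of his algebra $\mathcal{MI}^!$ of modular iterated integrals. We extend both results to every length and every subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$. Each word in weakly holomorphic modular forms gives a unique normalised family of real analytic modular forms. These functions are a basis of $\mathcal{MI}^![\log|q|]$ over the ring generated by almost holomorphic forms and their conjugates. We determine the length filtration exactly, in every pair of weights. We also show that an element of this algebra has a modular primitive if and only if certain explicit linear combinations of its Fourier coefficients vanish.
\end{abstract}
\maketitle

\section{Introduction}

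Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$, acting on the upper half plane $\HH$. Put $q=e^{2\pi i z}$ and $\LL=\log|q|=\pi i(z-\ol z)$. Fix $\ell\geq1$ such that every conjugate of $\Gamma$ in $\SL_2(\Z)$ contains $\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$. Following Brown \cite{B1,B3}, let $\M^!_{r,s}$ be the space of real analytic functions satisfying
$$F(\gamma z)=(cz+d)^r(c\ol z+d)^sF(z)\qquad\text{for all }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$$
which have, near every cusp, an absolutely convergent expansion
\begin{equation}\label{exp}
\sum_{|k|\leq M}\LL^k\sum_{m,n\geq -M}a^{(k)}_{m,n}\,q^m\ol q^{\,n}\ ,\qquad m,n\in\tfrac1\ell\Z\ .
\end{equation}
The bigraded algebra $\M^!=\bigoplus\M^!_{r,s}$ contains the ring $M^!=\bigoplus_{n\in\Z}M^!_n$ of weakly holomorphic modular forms. It carries derivations of bidegrees $(1,-1)$ and $(-1,1)$, given on $\M^!_{r,s}$ by
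$$\partial=(z-\ol z)\frac{\partial}{\partial z}+r\ ,\qquad \pb=(\ol z-z)\frac{\partial}{\partial\ol z}+s\ .$$
Set $\MI^!_{-1}=0$. The space $\MI^!_k$ of \emph{modular iterated integrals} of length at most $k$ is the largest subspace of $\bigoplus_{r,s\geq0}\M^!_{r,s}$ such that
\begin{equation}\label{MIdef}
\partial\MI^!_k\subset\MI^!_k+M^![\LL]\cdot\MI^!_{k-1}\ ,\qquad
\pb\MI^!_k\subset\MI^!_k+\ol{M^!}[\LL]\cdot\MI^!_{k-1}\ .
\end{equation}
Here and below, a product of spaces means the span of the products. Write $\MI^!=\bigcup_k\MI^!_k$.

The main theorem of \cite{B3} attaches to each cuspidal eigenform $f$ for $\SL_2(\Z)$ a unique family of real analytic cusp forms $\cH(f)_{r,s}$. The same paper computes their expansions and describes $\MI^!_1$. We shall do this for every $k$ and every $\Gamma$.

\subsection{Words in modular forms}
Let $V_n$ be the space of complex homogeneous polynomials of degree $n\geq0$ in $X,Y$, with the right action $(X,Y)|_\gamma=(aX+bY,cX+dY)$. For a function or form $\Phi$ on $\HH$ with values in a representation of $\SL_2$, put $\gamma^*\Phi=\Phi(\gamma z)|_\gamma$. We call $\Phi$ \emph{equivariant} if $\gamma^*\Phi=\Phi$ for all $\gamma\in\Gamma$. An example is
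$$\omega_f=\pi i\,f(z)(X-zY)^n\,dz\ ,\qquad f\in M^!_{n+2}\ .$$

Let $D=q\,d/dq$. For each $n\geq0$ fix a complement $H_n$ to $D^{n+1}M^!_{-n}$ in $M^!_{n+2}$. It has finite dimension. In level one we take, as in \cite{B3}, the forms whose pole has order at most the dimension of the space of cusp forms. Let $\cB$ be a union of bases of the $H_n$, and put $H=\bigoplus H_n$. For a word $w=f_1\cdots f_k$ in $\cB$, with $f_i\in H_{n_i}$, put $V_w=V_{n_1}\otimes\cdots\otimes V_{n_k}$. Concatenation makes $\TT=\prod_wV_w$ an algebra. Let $\Omega=\sum_{f\in\cB}\omega_f$, where $\omega_f$ is placed in the factor $V_f$.

A one-form with values in a representation $W$ of $\SL_2$ is \emph{admissible} if it equals $\sum_{g\in\cB}\iota_g(\ol{\omega_g})$ for some $\SL_2$-equivariant linear maps $\iota_g:V_g\to W$. For a polynomial in $z,\ol z$ whose coefficients are Laurent series in $q^{1/\ell},\ol q^{1/\ell}$, we write $\ct$ for the coefficient of $z^0\ol z^0q^0\ol q^0$.

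\subsection{Summary of results}

\begin{thm}\label{thmexist}
There is exactly one pair consisting of an equivariant function $\cH=\sum_w\cH(w):\HH\to\TT$ with $\cH(\emptyset)=1$, and an admissible $\TT$-valued form $\Theta$, such that
\begin{equation}\label{dH}
d\cH=\Omega\,\cH-\cH\,\Theta
\end{equation}
and the $\SL_2$-invariant part of $\ct(\log\cH)$ is zero. The series $\cH$ is group-like. If $w=f_1\cdots f_k$, the components defined by
$$\cH(w)=\sum_{r_i+s_i=n_i}\cH(w)_{\mathbf r,\mathbf s}\ \bigotimes_{i=1}^k(X-zY)^{r_i}(X-\ol zY)^{s_i}$$
lie in $\MI^!_k$ and have weights $(\sum r_i,\sum s_i)$.
\end{thm}

For a cuspidal eigenform $f\in\cB$ of level one, \eqref{dH} is the vector-valued equation $d\cH(f)=\omega_f-\ol{\omega_{\mathbf s(f)}}$ of \cite{B3}, where $\mathbf s$ is the single-valued involution. The normalisation is then vacuous, and we recover the real analytic cusp forms.

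To write down $\cH$, let $I$ be the holomorphic solution of $dI=\Omega I$ with $I(\emptyset)=1$ and $\ct(\log I)=0$. Its periods are the constants $C_\gamma=I^{-1}\gamma^*I$. Let $\phi$ be the continuous algebra endomorphism of $\TT$ which extends the maps $\iota_g$ defining $\Theta$. By \emph{de Rham coordinates} we mean coordinates in the bases of monomials in $X$ and $Y/2\pi i$.

\begin{thm}\label{thmformula}
There is a group-like element $b\in\TT$ such that
\begin{equation}\label{formula}
\cH=I\,b\,\phi(\ol I)^{-1}\qquad\text{and}\qquad C_\gamma\,b|_\gamma=b\,\phi(\ol{C_\gamma})\quad\text{for all }\gamma\in\Gamma\ .
\end{equation}
Let $K\subset\C$ be a field, stable under conjugation, which contains the Fourier coefficients at $\infty$ of the forms in $\cB$. The Fourier coefficients at $\infty$ of any one component of $\cH$ span a finite-dimensional $K$-vector space. Those of all components generate the same $K$-algebra as the de Rham coordinates of $b$ and of the $\iota_g$. This algebra lies in the field generated over $K$ by $2\pi i$ and the coefficients of the $C_\gamma$ and $\ol{C_\gamma}$.
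\end{thm}

Our main results say that these functions account for all modular iterated integrals, without redundancy. Let $\GE_2=-\frac1{24}+\sum_{n\geq1}\sigma_1(n)q^n$ and $\GE_2^*=\GE_2-\frac1{4\LL}\in\M^!_{2,0}$. Define
$$\cA^+_0=\C[\LL^{\pm}]\quad\subset\quad\cA^+_1\quad\subset\quad\cA^+_2=M^![\GE_2^*,\LL^\pm]\ ,$$
where $\cA^+_1$ is the $\C[\LL^\pm]$-span of the $\partial^i\psi$ with $\psi\in M^!_{-n}$ and $0\leq i\leq n$. Let $\cA^-_a$ be the complex conjugate of $\cA^+_a$, and $\cA=\cA^+_2\cA^-_2$. Put
$$\cR_k=\sum_{a+a'+|w|\leq k}\cA^+_a\,\cA^-_{a'}\,\cH(w)_{\mathbf r,\mathbf s}\ ,\qquad\cR=\bigcup_k\cR_k\ .$$

\begin{thm}\label{thmstructure}
The components $\cH(w)_{\mathbf r,\mathbf s}$ are a basis of $\cR$ over $\cA$, and multiply by the shuffle product. Hence $\cR$ is a polynomial ring over $\cA$. Furthermore,
$$\MI^!=\bigoplus_{r,s\geq0}\cR\cap\M^!_{r,s}\ ,\qquad\text{and}\qquad\MI^!_k[\LL]=\cR_k\quad\text{for all }k\geq0\ .$$
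\end{thm}

Multiplication by $\LL$ can change the length of a function. The next theorem takes this into account.

\begin{thm}\label{thmlength}
Let $k\geq1$ and $r,s\geq0$. A function $F\in\M^!_{r,s}$ lies in $\MI^!_k$ if and only if $F\in\cR_k$ and
\begin{equation}\label{criterion}
\partial^{s+1}F\in\sum_{i=0}^s(\GE_2^*)^iM^!\,\cR_{k-1}\ ,\qquad
\pb^{\,r+1}F\in\sum_{i=0}^r(\ol{\GE_2^*})^i\,\ol{M^!}\,\cR_{k-1}\ .
\end{equation}
\end{thm}

\subsection{Weak harmonic lifts and modular primitives}
A weak harmonic lift of $f\in M^!_{n+2}$ amounts to a modular solution of $\partial F=\LL f$. We solve this equation with any right-hand side in $\cR$.

\begin{thm}\label{thmprim}
Let $r,s\in\Z$, and let $G\in\cR\cap\M^!_{r+1,s-1}$ have the expansion \eqref{exp} at $\infty$. There exists $F\in\M^!_{r,s}$ with $\partial F=G$ if and only if
\begin{equation}\label{res}
\sum_{j\geq0}\frac{(2m)^j}{j!}\,a^{(-r-j)}_{m,n}=0\qquad\text{for all }m,n\ .
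\end{equation}
Every such $F$ lies in $\cR$.
\end{thm}

Condition \eqref{res} is already needed to integrate the expansion of $G$ term by term, so modularity creates no further obstruction. For $G=\LL f$ and $r=n\geq0$ it holds trivially.

\subsection{Earlier work}
The existence of weak harmonic lifts is due to Bruinier and Funke \cite{BF}. Their geometric theory in higher level was developed by Candelori \cite{Can}, Fonseca \cite{Fon}, and Brown and Fonseca \cite{BrFo}, who also allow poles in $\HH$. These works concern length one. In higher length, Brown gave examples in $\MI^!_2$ \cite[\S11]{B1} and constructed a ring of equivariant iterated Eisenstein integrals \cite{B2}. Diamantis \cite{Dia} and Dorigoni et al.\ \cite{Dor} constructed further families in which cusp forms appear.

The shape of formula \eqref{formula} is due to Brown \cite{B2}, who also gave an abstract definition of equivariant iterated integrals by relative completion \cite[\S18.5]{MMV}. Theorems \ref{thmexist} and \ref{thmformula} carry out that idea for all weakly holomorphic forms, with a normalisation which gives uniqueness. The principal new results are theorems \ref{thmstructure}--\ref{thmprim}. We know of no earlier determination of $\MI^!_k$ for any $k\geq2$, even in level one.

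Our independence statements concern functions. We do not prove the transcendence of Fourier coefficients conjectured in \cite{B3}, and we make no use of the recently announced period theorem \cite{OAI} (see \cite[\S4]{Xi}).

\subsection{Contents}
In \S\ref{sectback} we treat holomorphic iterated integrals, and in \S\ref{sectA} almost holomorphic forms. The series $\cH$ is constructed in \S\ref{sectexist}. Theorem \ref{thmprim} is proved in \S\ref{sectprim}, by studying the order of vanishing in $\LL$. We deduce the structure of $\MI^!_k$ in \S\ref{sectMI}, and give examples in \S\ref{sectex}.

\section{Background on weakly holomorphic modular forms}\label{sectback}

\subsection{The Eichler--Shimura isomorphism}
If $\Phi$ is a primitive of $\omega_f$, then $\gamma\mapsto\gamma^*\Phi-\Phi$ is a cocycle. We use the known fact that, for all $n\geq0$, this induces an isomorphism
\begin{equation}\label{ES}
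M^!_{n+2}/D^{n+1}M^!_{-n}\ \overset{\sim}{\longrightarrow}\ H^1(\Gamma;V_n)\ .
\end{equation}
It is the comparison between algebraic de Rham and Betti cohomology: see \cite{BH} for level one and \cite{KS}, \cite{BrFo} in general.

\begin{cor}\label{corES}
Let $W$ be a product of finite-dimensional algebraic representations of $\SL_2$, and let $c:\Gamma\to W$ be a cocycle. Exactly one admissible $W$-valued form has a primitive $\Phi$ with $\gamma^*\Phi-\Phi=c_\gamma$ for all $\gamma$. In particular, an equivariant function with admissible differential is an $\SL_2$-invariant constant.
\end{cor}

\begin{proof}
We may assume that $W=V_n$, and apply the complex conjugate of \eqref{ES}. A vector fixed by $\Gamma$ is fixed by $\SL_2$, since $\Gamma$ is Zariski dense.
\end{proof}

\subsection{Expansions}\label{sectexp}
Let $\mathsf C$ be the ring of double Laurent series in $q^{1/\ell},\ol q^{1/\ell}$ which converge absolutely near $\infty$. Let $\mathsf C_0$ be the ring of Laurent series in $q^{1/\ell}$ which converge on $\HH$. An identity between real analytic functions persists when $z$ and $\ol z$ are made independent variables. This has two consequences. First, by periodicity in each variable, an element of $\mathsf C[z,\ol z]$ is determined by the function it defines. Second, holomorphic and antiholomorphic functions are linearly disjoint over $\C$.

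Let $\mathcal Q=M^![\GE_2]\subset\mathsf C_0$. It is a polynomial ring in $\GE_2$ over $\bigoplus M^!_n$. Indeed, one replaces $z$ by $\gamma z$ in a relation, and uses the Zariski density of $\Gamma$ and the algebraic independence of $c$ and $cz+d$ on $\SL_2$.

\subsection{Iterated integrals}
Give $\TT$ the coproduct for which the $V_f$, $f\in\cB$, are primitive. An element is group-like if and only if its coefficients satisfy the shuffle relations. Let $\mathfrak u_k$ be the space of Lie elements of length $k$.

The solution of $dI=\Omega I$ which equals $1$ at a chosen point is group-like, by the shuffle formula for iterated integrals. Its coefficients lie in $\mathsf C_0[z]$, because this ring is closed under integration. Multiplying on the right by suitable $\exp(\beta_k)$, with $\beta_k\in\mathfrak u_k$ for $k=1,2,\ldots$, we arrange that $\ct(\log I)=0$. This condition determines every constant of integration. Thus the series $I$ of the introduction exists, is unique, and is group-like.

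Put $t=2\pi iz$, so that $\omega_f=\frac12f\,(X-tY/2\pi i)^n\,dt$. By induction on the length,
\begin{equation}\label{Irat}
\text{the de Rham coordinates of $I$ lie in }K(\!(q^{1/\ell})\!)[t]\ .
\end{equation}
Results close to the next one were proved in level one by Matthes \cite{Mat}.

\begin{prop}\label{propindep}
The coefficients of the $I(w)$ in the monomial bases, for all words $w$, are linearly independent over $\mathcal Q[z]$.
\end{prop}

\begin{proof}
Truncate $\TT$ to finitely many letters and bounded length. Let $U$ be the unipotent group of truncated group-like elements; it spans the truncated algebra. Since $C_{\gamma\gamma'}=C_{\gamma'}\,C_\gamma|_{\gamma'}$, the pairs $(\gamma,C_\gamma)$ form a subgroup of a semidirect product $\SL_2\ltimes U^{\mathrm{op}}$. Its Zariski closure $\mathcal G$ maps onto $\SL_2$.

Suppose that $U'=\mathcal G\cap U$ is not all of $U$. Then its image in $U^{\mathrm{ab}}=\bigoplus V_f$ is a proper subrepresentation, and is killed by a non-zero equivariant map $p:U^{\mathrm{ab}}\to V_n$. The map $(g,u)\mapsto p(u)$ descends to an algebraic cocycle on $\mathcal G/U'=\SL_2$, which must be a coboundary. But on $\Gamma$ it is the cocycle of a non-zero element of $H_n$. This contradicts \eqref{ES}, so the pairs $(\gamma,C_\gamma)$ are dense.

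Let $\sum_x c_xI_x=0$ be a relation, where $x$ runs over monomials and $c_x\in\mathcal Q[z]$. Fix $z$. The transformation laws give $c_x(\gamma z)=\rho_x(\gamma)$, where $\rho_x$ is a function on $\SL_2$, regular for $cz+d\neq0$. Therefore
$$\sum_x\rho_x(g)\,\big((I(z)u)|_{g^{-1}}\big)_x=0$$
for $(g,u)=(\gamma,C_\gamma)$, and hence wherever it is defined. Take $g=1$. As $I(z)u$ runs over $U$, we find that $c_x(z)=\rho_x(1)=0$.
\end{proof}

\section{Almost holomorphic modular forms}\label{sectA}

\subsection{Differential operators}
Both $\partial$ and $\pb$ commute with $\LL$, so they act on
$$\cF=\M^!/(\LL-1)=\bigoplus_{h\in\Z}\cF_h\ .$$
Each $\M^!_{r,s}$ maps isomorphically onto $\cF_{r-s}$, and we call $h=r-s$ the \emph{weight}. We have $[\partial,\pb]=h$ on $\cF_h$, so $\cF$ is an $\ssl_2$-module \cite[\S3]{B3}. A bigraded $\C[\LL^\pm]$-submodule of $\M^!$ is determined by its image in $\cF$. The images of $\cA^\pm_a,\cA,\cR_k,\cR$ are written $A^\pm_a,A,R_k,R$, and we put $A^\pm=A_2^\pm$.

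If $F\in\M^!_{r,s}$ and $\partial F=0$, then $\LL^rF$ is antiholomorphic. So the kernel of $\partial$ on $\cF$ is $\ol{M^!}$.

Put $E=4\GE_2^*$. In $\cF$ one has $\pb E=1$ and $\partial\ol E=1$. The Serre derivative and Ramanujan's equation for $D\GE_2$ give
$$\partial g+mgE\in M^!_{m+2}\quad(g\in M^!_m)\ ,\qquad\partial E+E^2\in M^!_4\ .$$
Thus on the polynomial ring $A^+=M^![E]$, the operator $\pb$ is $d/dE$, and
\begin{equation}\label{lead}
\partial(gE^p)=-(m+p)\,gE^{p+1}+\text{terms of lower degree in }E\ .
\end{equation}
For $\psi\in M^!_{-n}$ and $0\leq i\leq n$ we obtain
\begin{equation}\label{psi}
\partial^i\psi=\tfrac{n!}{(n-i)!}\,\psi E^i+\cdots,\qquad\pb\partial^i\psi=i(n-i+1)\,\partial^{i-1}\psi\ .
\end{equation}
Bol's identity \cite[\S3.2]{B3} reads $\partial^{n+1}\psi=(2D)^{n+1}\psi$. Hence $\pb A^+_1\subset A^+_1$ and $\partial A^+_1\subset A_1^++M^!$.

\begin{lem}\label{lemA}
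Let $a\in A^+$.
\begin{enumerate}
\item If $\partial a\in\C+H$, then $a\in\C$.
\item If $\partial a\in A^+_1+M^!$, then $a\in A^+_1$.
\item We have $M^!A_1^+=A^+$, and all weights of $A^+/A^+_1$ are positive.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\neq0$ have weight $h$ and leading term $gE^p$, so that $g$ has weight $h-2p$. Suppose that $\partial a\in M^!$. Then \eqref{lead} forces $p=h$. The element $a-\partial^hg/h!$ also has derivative in $M^!$, but has degree less than $h$, so it vanishes. Thus $a\in A_1^+$ and $\partial a=(2D)^{h+1}g/h!$. If this lies in $\C+H$ it is zero, so $g$ is constant and $h=0$. This proves (1). It also proves (2), because $A^+_1\subset\partial A^+_1+M^!$.

For (3), apply \eqref{psi} to large powers of $\Delta^{-1}$, where $\Delta$ is the discriminant form. These are units of $M^!$, so $E^i\in M^!A_1^+$ by induction on $i$. Finally, if $h\leq0$, then $p\leq2p-h$, so $\partial^pg\in A^+_1$. Subtracting a multiple of it lowers the degree of $a$, and induction gives $a\in A^+_1$.
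\end{proof}

\subsection{The order in $\LL$}\label{sectnu}
Represent each $F\in\cF_h$ by its lift of weights $(0,-h)$, and expand this at $\infty$ in $\mathsf C[\LL^\pm]$. Let $\nu(F)$ be the least exponent of $\LL$ which occurs, and call the corresponding term the \emph{initial term}. In this normalisation $\partial$ is $\frac{\LL^2}{\pi i}\frac{\partial}{\partial z}$, that is,
\begin{equation}\label{dL}
\partial(a\LL^j)=ja\,\LL^{j+1}+2(Da)\,\LL^{j+2}\ ,\qquad a\in\mathsf C\ .
\end{equation}
In particular $\nu(F)\geq0$ if and only if $\nu(\partial F)\geq2$. A form $g\in M^!_m$ is represented by $\LL^mg$, and $\ol g$ by itself. The elements $E$, $\ol E$ and $E\ol E-1$ are represented by
$$-\LL+4\GE_2\LL^2\ ,\qquad-\LL^{-1}+4\ol{\GE_2}\ ,\qquad-4(\GE_2+\ol{\GE_2})\LL+16\,\GE_2\ol{\GE_2}\,\LL^2\ .$$
For $p,j\geq0$ and $i=\min(p,j)$, put
$$\mu_{p,j}=(E\ol E-1)^iE^{p-i}\ol E^{\,j-i}=E^p\ol E^{\,j}+\text{terms of lower degree in }E\ .$$

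\begin{lem}\label{lembasis}
Let $g,g'$ run over a homogeneous basis of $M^!$. The elements $\ol{g'}g\mu_{p,j}$ form a basis of $A$, and their initial terms are linearly independent. If $g$ has weight $m$, then
$$\nu(\ol{g'}g\mu_{p,j})=m+\min(p,j)+p-j\ .$$
In particular $A=A^+\otimes A^-$.
\end{lem}

\begin{proof}
These elements span $A$. Their initial terms are
$$\pm4^i\,g\,\ol{g'}\,(\GE_2+\ol{\GE_2})^i\,\LL^{m+i+p-j}\ .$$
By \S\ref{sectexp}, the series $g\ol{g'}(\GE_2+\ol{\GE_2})^i$ are linearly independent. Given $g$ and $i$, the exponent of $\LL$ determines $p-j$, and hence $p$ and $j$.
\end{proof}

\section{Existence of equivariant iterated integrals}\label{sectexist}

\subsection{Construction and uniqueness}
Equation \eqref{dH} forces $\Theta(\emptyset)=0$. Let $\Theta$ be any admissible form with this property. Only finitely many $\iota_g$ have a non-zero component in a given $V_w$, so $\phi$ is well defined, and $\phi(\ol\Omega)=\Theta$. A function $\cH$ satisfies \eqref{dH} if and only if $b=I^{-1}\cH\,\phi(\ol I)$ is constant. In particular $\ct(\log\cH)$ is defined. Since
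$$\gamma^*\cH=I\,C_\gamma\,b|_\gamma\,\phi(\ol{C_\gamma})^{-1}\phi(\ol I)^{-1}\ ,$$
equivariance is equivalent to the second equation of \eqref{formula}.

We construct $b$ and $\Theta$ by successive approximation, starting with $b=1$ and $\Theta=0$. Suppose that $b$ is group-like, that the $\iota_g$ take values in Lie elements, and that $\cH=Ib\,\phi(\ol I)^{-1}$ is equivariant and normalised in lengths less than $k$. Then $\cH$ is group-like. Let $c_\gamma$ be the length $k$ part of $\gamma^*\cH-\cH$. It is constant by \eqref{dH}, so $c$ is a cocycle. It lies in $\mathfrak u_k$, because $(\gamma^*\cH)\cH^{-1}=1+c_\gamma+\cdots$ is group-like.

By corollary \ref{corES} there is a function $\Phi:\HH\to\mathfrak u_k$ with $d\Phi$ admissible and $\gamma^*\Phi-\Phi=c_\gamma$. Replace $\Theta$ by $\Theta+d\Phi$, and $b$ by $b\exp(\beta)$. For a suitable $\beta\in\mathfrak u_k$, this subtracts $\Phi$ from $\cH$ in length $k$ and changes nothing in smaller lengths. So $\cH$ is now equivariant in length $k$. The invariant part of $\ct(\log\cH)$ in length $k$ lies in $\mathfrak u_k^{\SL_2}$, and we remove it by subtracting it from $\beta$. This completes the induction.

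Suppose that two solutions agree in lengths less than $k$. In length $k$, the difference $\cH-\cH'$ is equivariant and has differential $\Theta'-\Theta$. By corollary \ref{corES} it is an invariant constant, which is zero by the normalisation. This proves uniqueness.

\subsection{Fourier coefficients}
Put $u=X-zY$ and $v=X-\ol zY$. Equivariance says that the components of $\cH$ are modular of the stated weights. They lie in $\mathsf C[\LL^\pm][z+\ol z]$, and invariance under $z\mapsto z+\ell$ shows that they do not involve $z+\ol z$. The same argument applies to $\alpha^*\cH$ for any $\alpha\in\SL_2(\Z)$, since $\alpha^*I$ also has coefficients in $\mathsf C_0[z]$. So the components lie in $\M^!$. This proves theorem \ref{thmexist}, except for membership of $\MI^!_k$, which is shown in \S\ref{sectend}.

\begin{proof}[Proof of theorem \ref{thmformula}]
We have proved \eqref{formula}. The identities $u=X-tY/2\pi i$, $v=X+\ol tY/2\pi i$ and $t+\ol t=2\LL$ show that the Fourier coefficients of the components of $\cH(w)$ have the same $\Q$-span as the coefficients in $t,\ol t,q,\ol q$ of its de Rham coordinates. By \eqref{formula} and \eqref{Irat}, these are $K$-linear combinations of finitely many monomials in the coordinates of $b$ and the $\iota_g$.

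Conversely, the length $k$ part of $\cH$ is that of $b-\sum_g\iota_g(\ol{I(g)})$, plus terms which involve only coordinates of smaller length. From this expression we recover $b$ by applying $\ct$. We recover the $\iota_g$ by differentiating, since the series $\ol g\,\ol t^{\,j}$ are linearly independent and have coefficients in $K$. By induction on $k$, the two algebras are equal.

Finally, $(b,\phi)$ is the unique solution of the second equation of \eqref{formula} and the normalisation. These are polynomial equations over the field in the statement. Every automorphism of $\C$ which fixes that field therefore fixes $(b,\phi)$.
\end{proof}

\subsection{Differential equations for the components}
Let $N$ be the vector space with basis $[f]_r$, for $f\in\cB\cap H_n$ and $0\leq r\leq n$. Give $[f]_r$ the weight $2r-n$, and make $N$ an $\ssl_2$-module by
$$\e[f]_r=(r+1)[f]_{r+1}\ ,\qquad\eb[f]_r=(n-r+1)[f]_{r-1}\ ,$$
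where symbols out of range are zero. For a monomial $x=[f_1]_{r_1}\otimes\cdots\otimes[f_j]_{r_j}$, let $\cH_x\in\cF$ be the corresponding component of $\cH(f_1\cdots f_j)$, and extend linearly in $x$. Let $\Sigma_j$ be the span of the $\cH_x$ of length $j$, and $\Sigma=\sum_j\Sigma_j$.

The substitution $(X,Y)\mapsto(u,v)$ has determinant $z-\ol z$. So in the bases of monomials in $u,v$, any $\SL_2$-equivariant map $V_w\to V_{w'}$ is a constant matrix times a power of $\LL$. Also $(z-\ol z)\,\partial u/\partial z=u-v$, and $(\ol z-z)\,\partial v/\partial\ol z=v-u$. Comparing coefficients in \eqref{dH}, we find for $x=[f]_r\otimes x'$ of length $j$, with $f\in H_n$, that
\begin{equation}\label{comp}
\partial\cH_x=\cH_{\e x}+\delta_{r,n}\,f\,\cH_{x'}\ ,\qquad\pb\cH_x\in\cH_{\eb x}+\ol{M^!}\,\Sigma_{<j}\ .
\end{equation}
In particular $R$ is stable under $\partial$ and $\pb$.

\begin{lem}\label{lemconj}
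The spaces $\Sigma_{\leq j}$, and hence the $R_k$, are stable under complex conjugation.
\end{lem}

\begin{proof}
Let $\ol\phi$ be the conjugate of $\phi$, so that $\ol\Theta=\ol\phi(\Omega)$. The function $Z=\ol\cH\,\ol\phi(\cH)$ is equivariant, and $dZ=\ol\Omega Z-Z\ol\phi(\Theta)$. If $Z$ is an invariant constant in lengths less than $k$, then $dZ$ is admissible in length $k$. By corollary \ref{corES} and induction, $Z$ is an invariant constant. Since $\cH$ is group-like, $\cH^{-1}$ is obtained from it by reversing words and inserting signs. So the length $j$ part of $\ol\cH=Z\,\ol\phi(\cH^{-1})$ is obtained by applying equivariant linear maps to the $\cH(w)$ with $|w|\leq j$.
\end{proof}

\section{Modular primitives}\label{sectprim}

In this section, homogeneous elements of $\cF$ are represented by functions as in \S\ref{sectnu}. Thus the $\cH_x$ are the coefficients of $\cH$ in the monomials in $u/\LL$ and $v$.

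\subsection{An antiholomorphic frame}
Put
$$u'=u/\LL+\ol E\,v=4\ol{\GE_2}\,v-Y/\pi i\ .$$
The frame $(u',v)$ is antiholomorphic, and its determinant with respect to $(X,Y)$ is a non-zero constant. Let $\cH^\flat_x$ be the coefficients of $\cH$ in the monomials in $u'$ and $v$. They are related to the $\cH_x$ by an invertible matrix over $\C[\ol E]$. The $dz$ part of \eqref{dH} gives, for $f\in\cB\cap H_n$,
\begin{equation}\label{flat}
\partial\,\cH^\flat_{[f]_r\otimes x}=\binom nr(-\ol E)^{n-r}f\,\cH^\flat_x\ .
\end{equation}

\begin{prop}\label{propfree}
The $\cH^\flat_x$ are a basis of $R$ over $A$, and so are the $\cH_x$. If $G=\sum_xG_x\cH^\flat_x$ is homogeneous, with $G_x\in A$, then $\nu(G)=\min_x\nu(G_x)$.
\end{prop}

\begin{proof}
Let $\Lambda=\mathcal Q[z]\cdot\ol{\mathsf C_0[z]}$, and let $J\subset\mathsf C[z,\ol z]$ be the $\Lambda$-module generated by the coefficients of $I$. They form a basis of $J$, by proposition \ref{propindep} and linear disjointness. The factor $b\,\phi(\ol I)^{-1}$ in \eqref{formula} has leading term $1$ and coefficients in $\Lambda$, and the change of frame to $(u',v)$ is invertible over $\Lambda$. So the $\cH^\flat_x$ are also a basis of $J$. The homogeneous elements of $A$ lie in $\Lambda[\LL^{-1}]$, which proves the first assertion.

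We claim that
\begin{equation}\label{sat}
J\cap\LL\,\mathsf C[z,\ol z]=\LL J\ .
\end{equation}
The module $J$ is stable under the automorphism $z\mapsto z+\ell$ of $\mathsf C[z,\ol z]$ which fixes $\mathsf C$ and $\ol z$, because $\gamma^*I=IC_\gamma$. It is therefore stable under the logarithm of this automorphism, and so under the formal derivative in the polynomial variable $z$. If $\Psi\in J$ is divisible by $z-\ol z$, Taylor's formula for this derivative gives the finite sum
$$\frac{\Psi}{z-\ol z}=\sum_{i\geq1}\frac{(\ol z-z)^{i-1}}{i!}\,\Psi^{(i)}\ \in\ J\ .$$
This proves \eqref{sat}.

Let $d=\min_x\nu(G_x)$. Then the $\LL^{-d}G_x$ lie in $\Lambda$, and are not all divisible by $\LL$. So $\LL^{-d}G$ lies in $J$ but not in $\LL J$, and \eqref{sat} gives $\nu(G)=d$.
\end{proof}

Since $\cH$ is group-like, the $\cH_x$ multiply by the shuffle product. By Radford's theorem \cite{Rad}, $R$ is the polynomial ring over $A$ on the $\cH_x$ with $x$ a Lyndon word. This proves the first two sentences of theorem \ref{thmstructure}.

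\subsection{Integration}
Let $A^{\geq d}$ be the span of the homogeneous $a\in A$ with $\nu(a)\geq d$.

\begin{lem}\label{lemint}
The space $A^{\geq2}$ is spanned by $\partial A^{\geq0}$ and the elements $\ol{g'}f\ol E^{\,j}$, where $g'\in M^!$, $f\in\cB\cap H_n$ and $0\leq j\leq n$.
\end{lem}

\begin{proof}
These all lie in $A^{\geq2}$. By lemma \ref{lembasis}, the space $A^{\geq2}$ has a basis of elements $\ol{g'}g\mu_{p,j}$ with $m+\min(p,j)+p-j\geq2$, where $m$ is the weight of $g$. This inequality implies $m+p\geq2$. We use induction on $p$.

If $p\geq1$, then $a=\ol{g'}g\mu_{p-1,j}$ lies in $A^{\geq0}$. By \eqref{lead}, the element $\ol{g'}g\mu_{p,j}+\partial a/(m+p-1)$ of $A^{\geq2}$ has degree less than $p$ in $E$, so the induction hypothesis applies to it.

If $p=0$, the basis element is $\ol{g'}g\ol E^{\,j}$ with $j\leq n=m-2$. Write $g=g_0+\partial^{n+1}\psi$, with $g_0\in H_n$ and $\psi\in M^!_{-n}$. Since $\partial\ol E=1$,
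$$(\partial^{n+1}\psi)\,\ol E^{\,j}=\partial\sum_{i=0}^j(-1)^i\,(\partial^{n-i}\psi)\,\partial^i(\ol E^{\,j})\ .$$
The sum lies in $A^{\geq0}$, because its derivative lies in $A^{\geq2}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmprim}]
In our normalisation $G$ is represented by $\LL^{r+1}G=\sum G_{m,n}(\LL)q^m\ol q^{\,n}$. The left-hand side of \eqref{res} is the residue at $\LL=0$ of $e^{2m\LL}\LL^{-2}G_{m,n}$. If $G=\partial F$, then by \eqref{dL} this function is the derivative of $e^{2m\LL}F_{m,n}$. So \eqref{res} is necessary.

Assume \eqref{res}. We show that $G\in\partial R$. Subtracting an element of $\partial R$ does not affect the hypothesis. If $d=\nu(G)\leq0$, then by \eqref{dL} the initial term of $\partial(\ol EG)$ is $1-d$ times that of $G$. Repeated subtraction therefore reduces us to the case $\nu(G)\geq1$. The residues are now the Fourier coefficients of the coefficient of $\LL$, so $\nu(G)\geq2$.

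By proposition \ref{propfree}, $G$ is a sum of terms $G_x\cH^\flat_x$ with $G_x\in A^{\geq2}$. We prove that every such term lies in $\partial R$, by induction on the length of $x$. By lemma \ref{lemint} there are two cases. If $G_x=\ol{g'}f\ol E^{\,j}$, then \eqref{flat} provides a primitive. If $G_x=\partial a$ with $a\in A^{\geq0}$, then
$$G_x\cH^\flat_x=\partial(a\cH^\flat_x)-a\,\partial\cH^\flat_x\ .$$
The last term is zero if $x$ is empty. Otherwise, by \eqref{flat}, it lies in $A^{\geq2}\cH^\flat_{x'}$ with $x'$ shorter than $x$.

So $G$ has a primitive in $R$. Any two primitives in $\cF$ differ by an element of $\ol{M^!}\subset R$.
\end{proof}

\section{The spaces $\MI^!_k$}\label{sectMI}

By induction and maximality, $\MI^!_k$ is bigraded, and is stable under conjugation and multiplication by $\LL^{-1}$. We prove theorem \ref{thmlength} by induction on $k$, together with the statement that $\MI^!_k$ has image $R_k$ in $\cF$.

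For $k=0$, the part of $\MI^!_0$ with $r+s$ fixed is an $\ssl_2$-module with bounded weights, hence a sum of finite-dimensional modules. A highest weight vector of weight $n$ is $\ol\psi$, with $\psi\in M^!_{-n}$ and $D^{n+1}\psi=0$. So it is constant, and the image of $\MI^!_0$ is $\C=R_0$.

From now on fix $k\geq1$, and assume that $\MI^!_{k-1}$ has image $R_{k-1}$. Put
$$T_s=\sum_{i=0}^sE^iM^!R_{k-1}\ .$$
Let $U_{r,s}\subset\cF_{r-s}$ be the image of $\MI^!_k\cap\M^!_{r,s}$. By \eqref{MIdef}, this is the largest family of subspaces which vanishes for $r<0$ or $s<0$ and satisfies
\begin{equation}\label{U}
\partial U_{r,s}\subset U_{r+1,s-1}+T_0\ ,\qquad\pb U_{r,s}\subset U_{r-1,s+1}+\ol{T_0}\ .
\end{equation}

\subsection{Symbols}
By lemma \ref{lembasis} and proposition \ref{propfree}, we have $R=A^+\otimes A^-\otimes\Sigma$, and may identify $\Sigma_j$ with $N^{\otimes j}$. Filter $P=A^-\otimes\Sigma$ by $P_m=\sum_{a+j\leq m}A^-_a\Sigma_j$. Using lemma \ref{lemA}(3),
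\begin{equation}\label{RT}
R_k=P_k+A_1^+P_{k-1}+A^+P_{k-2}\ ,\qquad T_s=\sum_{i=0}^sE^iM^!P_{k-1}+A^+P_{k-2}\ .
\end{equation}
By \eqref{comp}, we have $\partial=\e+\epsilon$ on $P$. Here $\e=\partial\otimes1+1\otimes\e$ preserves $P_m$, and $\epsilon:P_m\to H\cdot P_{m-1}$ is the $A^-$-linear map with $\epsilon(1)=0$ and $\epsilon([f]_r\otimes x)=\delta_{r,n}fx$. It follows that $\partial T_s\subset T_{s+1}$.

We make $\gr A^+$ an $\ssl_2$-module. Let $\eb$ be induced by $\pb$. On $\gr_0A^+=\C$ put $\e=0$. On $\gr_1A^+$, let $\e$ send the class of $\partial^i\psi$, for $\psi\in M^!_{-n}$, to that of $\partial^{i+1}\psi$ if $i<n$, and to zero if $i=n$. By \eqref{psi} this is well defined, and gives a sum of finite-dimensional modules. On $\gr_2A^+$ the operator $\eb$ is surjective and locally nilpotent. Choose a homogeneous right inverse $\sigma$, so that $\gr_2A^+=\bigoplus_i\sigma^i(\ker\eb)$. For $y\in\ker\eb$ of weight $m$, put $\e\,\sigma^iy=-(i+1)(m+i)\,\sigma^{i+1}y$. Then $[\e,\eb]$ acts on $\sigma^iy$ by $m+2i$, as required.

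Give $\gr A^-$ the conjugate structure, in which $\e$ is induced by $\partial$. Then
$$\gr R=\gr A^+\otimes\gr A^-\otimes\Sigma$$
is an $\ssl_2$-module. The \emph{symbol} of $F\in R_k$ is its class in $\gr_kR$. Let $\Xi_s\subset\gr_kR$ be spanned by the tensors whose first factor either lies in $\gr_2A^+$, or is the class in $\gr_1A^+$ of some $\partial^i\psi$ with $i\leq s$. It is stable under $\eb$. Define $\ol\Xi_r$ in the same way using the second factor. It is stable under $\e$.

\begin{lem}\label{lemsymbol}
Let $F\in R_k$ have symbol $x$.
\begin{enumerate}
\item $F\in T_s$ if and only if $x\in\Xi_s$.
\item If $F'\in R_k$ has symbol $\e x$, then $\partial F-F'\in T_0$.
\item $\partial^{s+1}F\in T_s$ if and only if $\e^{s+1}x\in\Xi_s$.
\end{enumerate}
The same holds with $\pb,\eb,\ol{T_s},\ol\Xi_s$ in place of $\partial,\e,T_s,\Xi_s$.
\end{lem}

\begin{proof}
Part (1) follows from \eqref{RT} and the leading terms in \eqref{psi}.

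Since $R_{k-1}\subset T_0$, it is enough to check (2) on the three summands of $R_k$ in \eqref{RT}. On $P_k$ the error is $\epsilon F\in M^!P_{k-1}$. For $F=ap$ with $a\in A^+_1$ and $p\in P_{k-1}$, there are two errors. One is $a\,\epsilon p\in A^+P_{k-2}$. The other consists of terms $(\partial^{n+1}\psi)p\in M^!P_{k-1}$. For $F\in A^+P_{k-2}$, both $\partial F$ and $F'$ lie in $T_0$.

By (2) and $\partial T_i\subset T_{i+1}$, the element $\partial^{s+1}F$ is congruent modulo $T_s$ to an element with symbol $\e^{s+1}x$. So (3) follows from (1). The arguments for $\pb$ are identical, using the second formula of \eqref{comp}.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lemkey}
If $F\in R$ has weight $h\geq0$ and $\partial F\in T_0$, then $F\in R_k$.
\end{lem}

\begin{proof}
The spaces $Q_m=P_m+A^+P_{m-1}$ exhaust $R$ and are stable under $\partial$. Writing $W=\gr_{m-1}P$, we have
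$$Q_m/Q_{m-1}=\gr_mP\ \oplus\ \big((A^+/\C)\otimes W\big)\ .$$
On this space $\partial$ acts by $(p,y)\mapsto(\e p,\ \epsilon p+\delta y)$, where $\delta=\partial\otimes1+1\otimes\e$. Let $F\in Q_m$ have class $(p,y)$.

Suppose that $m>k$. Since $T_0\subset Q_k$, we get $\e p=0$ and $\delta y=-\epsilon p\in H\otimes W$. Decompose $y$ according to the weight in $W$. If $y\neq0$, its component $y_0$ of least weight satisfies $(\partial\otimes1)y_0\in H\otimes W$. This contradicts lemma \ref{lemA}(1). So $y=0$ and $\epsilon p=0$.

Now $\gr_mP=\gr_mA^-\oplus(N\otimes W)$, compatibly with $\e$. Write the second component of $p$ as $\sum[f]_r\otimes p_{f,r}$. The equation $\epsilon p=0$ says that $p_{f,n}=0$ for $f\in H_n$. The equation $\e p=0$ gives $r\,p_{f,r-1}=-\e\,p_{f,r}$. So all $p_{f,r}$ vanish, and $p\in\gr_mA^-$. But $m\geq2$, so by lemma \ref{lemA}(3) this space has only negative weights. Hence $p=0$, and $F\in Q_{m-1}$.

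We may therefore take $m=k$. Then $\partial F\in T_0$ implies that $\delta y$ lies in the image of $M^!\otimes W$. Apply lemma \ref{lemA}(2) to the components of $y$, in increasing order of weight in $W$. This gives $y\in(A^+_1/\C)\otimes W$, so $F\in P_k+A^+_1P_{k-1}+Q_{k-1}=R_k$.
\end{proof}

\begin{prop}\label{propupper}
Every $F\in U_{r,s}$ lies in $R_k$, and satisfies $\partial^{s+1}F\in T_s$ and $\pb^{\,r+1}F\in\ol{T_r}$.
\end{prop}

\begin{proof}
The last two assertions follow by iterating \eqref{U}, since $\partial T_i\subset T_{i+1}$.

For the first, we follow \cite[\S5]{B3} in using $\partial$ when $r\geq s$. The other case follows by conjugation and lemma \ref{lemconj}. By \eqref{U} and induction on $s$, we have $\partial F\in F_1+T_0$ for some $F_1\in R_k$ of weight $r-s+2>0$. In particular $\partial F\in R$, so $F\in R$ by theorem \ref{thmprim}.

On each summand $\gr_aA^+\otimes\gr_{a'}A^-\otimes\Sigma_j$ with $a\leq1$, the operator $\e$ maps onto the spaces of positive weight. If $a'\leq1$, this holds because the summand is a sum of finite-dimensional modules. If $a'=2$, it holds because $\e$ is surjective on $\gr_2A^-$ and locally nilpotent on the other two factors. The summands with $a=2$ lie in $\Xi_0$.

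So the symbol of $F_1$ lies in $\e x+\Xi_0$ for some $x$ of weight $r-s$. Lift $x$ to $F_2\in R_k$ of the same weight. By lemma \ref{lemsymbol}, $\partial(F-F_2)\in T_0$. Lemma \ref{lemkey} now gives $F\in R_k$.
\end{proof}

\subsection{The lower bound}
For $r,s\geq0$, let $\Upsilon_{r,s}$ be the space of $x\in\gr_kR$ of weight $r-s$ such that
$$\e^{s+1}x\in\Xi_s\qquad\text{and}\qquad\eb^{\,r+1}x\in\ol\Xi_r\ .$$
Put $\Upsilon_{r,s}=0$ if $r$ or $s$ is negative.

\begin{prop}\label{proplower}
We have $\e\Upsilon_{r,s}\subset\Upsilon_{r+1,s-1}+\Xi_0$ and $\eb\Upsilon_{r,s}\subset\Upsilon_{r-1,s+1}+\ol\Xi_0$.
\end{prop}

\begin{proof}
By symmetry it suffices to prove the first inclusion. For $s=0$ it holds by definition, so let $s\geq1$. Define $\lambda:\Xi_s\to\Xi_0$ to be zero on $\Xi_{s-1}$, and to replace a first factor $\partial^s\psi$ by $\psi$. It commutes with $\eb$, since on the first factor both composites vanish. It maps $\Xi_s\cap\ol\Xi_{r+1}$ into $\ol\Xi_{r+1}$. By the Leibniz rule, $\e^s\lambda(y)\equiv y$ modulo $\Xi_{s-1}$.

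Given $x\in\Upsilon_{r,s}$, put $x'=\e x-\lambda(\e^{s+1}x)$. It has weight $r-s+2$, it is congruent to $\e x$ modulo $\Xi_0$, and $\e^sx'\in\Xi_{s-1}$. It remains to show that $\eb^{\,r+2}x'\in\ol\Xi_{r+1}$.

Write $\e^{(j)}=\e^j/j!$, and likewise for $\eb$. On a vector of weight $h$ in any $\ssl_2$-module, one has \cite[\S26.2]{Hum}
$$\eb^{(i)}\e^{(j)}=\sum_{l=0}^{\min(i,j)}\binom{i-j-h}{l}\,\e^{(j-l)}\,\eb^{(i-l)}\ .$$
Take $i=r+2$ and $h=r-s$. For $j=1$, only $l=0,1$ occur. For $j=s+1$ the same is true, because $i-j-h=1$. Now $\eb^{\,r+1}x$ and $\eb^{\,r+2}x$ lie in $\ol\Xi_{r+1}$, which is stable under $\e$. So $\eb^{\,r+2}\e x$ and $\eb^{\,r+2}\e^{s+1}x$ lie in $\ol\Xi_{r+1}$. Hence so does
$$\eb^{\,r+2}x'=\eb^{\,r+2}\e x-\lambda(\eb^{\,r+2}\e^{s+1}x)\ .\qedhere$$
\end{proof}

\subsection{End of the proofs}\label{sectend}
Let $U'_{r,s}$ be the space of $F\in R_k$ of weight $r-s$ with symbol in $\Upsilon_{r,s}$ if $r,s\geq0$, and zero otherwise. By lemma \ref{lemsymbol}(3), it consists of the elements of $R_k$ which satisfy \eqref{criterion}. Proposition \ref{propupper} says that $U_{r,s}\subset U'_{r,s}$. By proposition \ref{proplower} and lemma \ref{lemsymbol}, the family $U'$ satisfies \eqref{U}. So $U=U'$ by maximality, which is theorem \ref{thmlength} for this $k$.

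The operator $\e$ is locally nilpotent on the summands of $\gr_kR$ with $a\leq1$, and it preserves the summands with $a=2$, which lie in $\Xi_0$. The same holds for $\eb$, with $a'$ and $\ol\Xi_0$. So every symbol of weight $h$ lies in $\Upsilon_{h+s,s}$ for large $s$. Thus $\MI^!_k$ has image $R_k$, which completes the induction and shows that $\MI^!_k[\LL]=\cR_k$.

Elements of $R_{k-1}$ have symbol zero, so $\cR_{k-1}\cap\M^!_{r,s}\subset\MI^!_k$ for all $r,s\geq0$. This finishes the proof of theorem \ref{thmstructure}. Finally, a component $\cH_x$ of length $k$ and weights $(r,s)$ has $\e^{s+1}x=\eb^{\,r+1}x=0$. It therefore lies in $\MI^!_k$, which finishes the proof of theorem \ref{thmexist}.

\section{Example: Ramanujan's function $\Delta$}\label{sectex}

Let $\Gamma=\SL_2(\Z)$. The space $H_{10}$ has a rational basis consisting of the Eisenstein series of weight $12$, the form $\Delta$, and $\Delta'=q^{-1}+O(q^2)$.

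\subsection{A function of length two}
The component $F=\cH(\Delta\,\Delta')_{(10,10),(0,0)}$ of the two-letter word $\Delta\,\Delta'$ has weights $(20,0)$. By \eqref{comp},
$$\partial F=\LL\,\Delta\,\cH(\Delta')_{10,0}\ .$$
It corresponds to a Lyndon word, for a suitable order on the letters. So $F$ is transcendental over the ring generated by $\cA$, the real analytic Eisenstein series and all the real analytic cusp forms of \cite{B3}. By theorem \ref{thmstructure}, the $22$ functions $\cH(\Delta)_{r,s}$ and $\cH(\Delta')_{r,s}$ are themselves algebraically independent over $\cA$.

\subsection{Some exact lengths}
Call the least $k$ with $F\in\MI^!_k$ the length of $F$. Theorem \ref{thmlength} gives the following values, where $j$ is the modular invariant.
$$\begin{array}{c|cccccc}
F& j&\Delta&|\Delta|^2&\cH(\Delta)_{5,5}&\LL^5\cH(\Delta)_{5,5}&\LL^5|j|^2\cH(\Delta)_{5,5}\\\hline
\text{length}&1&2&4&1&2&3
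\end{array}$$
For instance, $\LL^5\cH(\Delta)_{5,5}$ lies in $\cR_1$ and has weights $(0,0)$. Its image under $\partial$ is not in $M^!\cR_0$, so \eqref{criterion} fails for $k=1$. After multiplication by $|j|^2$, the symbol lies in $\Xi_0\cap\ol\Xi_0$ together with its images under $\e$ and $\eb$, so \eqref{criterion} holds for $k=3$.

\begin{thebibliography}{99}

\bibitem{B1} {\bf F. Brown}: {\it A class of non-holomorphic modular forms I}, arXiv:1707.01230.

\bibitem{B2} {\bf F. Brown}: {\it A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals}, arXiv:1708.03354.

\bibitem{B3} {\bf F. Brown}: {\it A class of non-holomorphic modular forms III: real analytic cusp forms for $\SL_2(\Z)$}, arXiv:1710.07912.

\bibitem{MMV} {\bf F. Brown}: {\it Multiple modular values and the relative completion of the fundamental group of $M_{1,1}$}, arXiv:1407.5167.

\bibitem{BrFo} {\bf F. Brown, T. J. Fonseca}: {\it Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross--Zagier conjecture}, arXiv:2508.04844.

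\bibitem{BH} {\bf F. Brown, R. Hain}: {\it Algebraic de Rham theory for weakly holomorphic modular forms of level one}, Algebra Number Theory 12 (2018), 723--750.

\bibitem{BF} {\bf J. Bruinier, J. Funke}: {\it On two geometric theta lifts}, Duke Math. J. 125 (2004), 45--90.

\bibitem{Can} {\bf L. Candelori}: {\it Harmonic weak Maass forms of integral weight: a geometric approach}, Math. Ann. 360 (2014), 489--517.

\bibitem{Dia} {\bf N. Diamantis}: {\it Modular iterated integrals associated with cusp forms}, arXiv:2009.07128.

\bibitem{Dor} {\bf D. Dorigoni, M. Doroudiani, J. Drewitt, M. Hidding, A. Kleinschmidt, O. Schlotterer, L. Schneps, B. Verbeek}: {\it Non-holomorphic modular forms from zeta generators}, arXiv:2403.14816.

\bibitem{Fon} {\bf T. J. Fonseca}: {\it On coefficients of Poincar\'e series and single-valued periods of modular forms}, arXiv:1912.02277.

\bibitem{Hum} {\bf J. E. Humphreys}: {\it Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer (1972).

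\bibitem{KS} {\bf M. Kazalicki, A. Scholl}: {\it Modular forms, de Rham cohomology and congruences}, Trans. Amer. Math. Soc. 368 (2016), 7097--7117.

\bibitem{Mat} {\bf N. Matthes}: {\it Iterated primitives of meromorphic quasimodular forms for $\SL_2(\Z)$}, Trans. Amer. Math. Soc. 375 (2022), 1443--1460.

\bibitem{OAI} {\bf OpenAI}: {\it Monodromy and algebraic relations among periods}, preprint, December 2026.

\bibitem{Rad} {\bf D. Radford}: {\it A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979), 432--454.

\bibitem{Xi} {\bf L. Xiang}: {\it Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, arXiv:2612.21001.

\end{thebibliography}

\end{document}
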